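\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}

\title{A short proof that hermitian ICC groups are trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Omland's theorem that the $\ell^1$-algebra of a nontrivial ICC group is neither hermitian nor symmetric.
It rests on a quadratic recursion of finitely supported functions whose norms can be computed exactly.
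We also give a complete derivation of the resulting characterization: the discrete hermitian groups are the FC-hypercentral ones.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a discrete group with identity $e$.
We regard $\ell^1(G)$ as a Banach $*$-algebra under convolution, with norm $\norm{\cdot}$, point masses $\delta_g$, unit $1=\delta_e$ and isometric involution determined by $\delta_g^*=\delta_{g^{-1}}$.
Invertibility and spectra always refer to this algebra.

The algebra $\ell^1(G)$, or the group $G$, is called \emph{hermitian} when all selfadjoint elements have real spectrum, and \emph{symmetric} when all elements $a^*a$ have spectrum in $[0,\infty)$.
One says that $G$ is \emph{ICC} when each $g\neq e$ has infinitely many conjugates.
Our aim is a simpler proof of the following result \cite[Theorem~1.1]{Omland}.

\begin{theorem}[Omland]\label{thm:main}
If $G$ is a nontrivial ICC group, then $\ell^1(G)$ is neither hermitian nor symmetric.
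\end{theorem}

As in \cite{Omland}, we find a selfadjoint $a$ with $i\in\spec(a)$.
This settles both claims, because then $-1\in\spec(a^2)=\spec(a^*a)$.
Earlier obstructions to symmetry include free subsemigroups \cite{Jenkins} and nonamenability \cite{SameiWiersma}.
In the positive direction, Ludwig's method \cite{Ludwig} extends to all FC-hypercentral groups, as outlined in \cite[Section~5]{Omland}.

Here is the idea.
Omland perturbs a selfadjoint element $a$ repeatedly so that the norm of $R=(a-i)^{-1}$ tends to infinity.
The growth comes from a term $R\delta_zR$, with $z$ chosen to prevent cancellation.
We keep this source of growth.
In \cite{Omland}, however, each step involves three losses.
The function $R$ has to be truncated to finite support, $\delta_z$ has to be replaced by its real or imaginary part, and the new inverse is an infinite series whose tail has to be weighed against the gain.

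We avoid all three by prescribing the inverses instead of the elements.
Starting from a finitely supported invertible $f_0$ and a number $0<s<1$, we put
\[
f_{n+1}=f_n+\frac{s}{\norm{f_n}}\,f_n\delta_{z_n}f_n.
\]
Every $f_n$ has finite support, and suitable $z_n$ give the equality $\norm{f_{n+1}}=(1+s)\norm{f_n}$.
The elements $f_n^{-1}$ converge to a noninvertible element, and for small $s$ they travel hardly more than $1/\norm{f_0}$.
Selfadjointness plays no part in this construction.
It is recovered once, at the end, by taking a square root.

In Section~\ref{sec:separation} we choose $z$, and in Section~\ref{sec:proof} we run the recursion and prove Theorem~\ref{thm:main}.
These two sections use only textbook facts.
Section~\ref{sec:fch}, which is not needed for Theorem~\ref{thm:main}, treats FC-hypercentral groups.

\section{Conjugates and separation}\label{sec:separation}

The first lemma is a well-known consequence of Neumann's theorem on coset covers \cite{Neumann}.
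The standard minimal-vector argument, which goes back to Alaoglu and Birkhoff \cite{AB}, proves it directly.

\begin{lemma}\label{lem:conjugates}
If $G$ is ICC and $F\subseteq G\setminus\{e\}$ is finite, then $zFz^{-1}\cap F=\emptyset$ for some $z\in G$.
\end{lemma}

\begin{proof}
In $\ell^2(G)$, take the closed convex hull of the indicator functions of the sets $zFz^{-1}$, $z\in G$.
Its unique element $\xi$ of least norm is invariant under conjugation.
Being square summable, $\xi$ vanishes on every infinite conjugacy class, hence on $F$.
But if every $zFz^{-1}$ met $F$, then every element of the hull would have sum at least $1$ over $F$.
\end{proof}

The element $z$ in the next lemma is a separating element in the sense of \cite[Section~2]{Omland}, a variant of the switching elements of \cite{FHTV}.
Related norm estimates occur in Willis's work on ultraprime group algebras \cite{Willis}.

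\begin{lemma}\label{lem:separation}
Let $G$ be a nontrivial ICC group and let $f\in\ell^1(G)$ have finite support.
Then some $z\in G$ satisfies
\[
\norm{f+tf\delta_zf}=\norm{f}+t\norm{f}^2\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
Take a finite set $K=K^{-1}\neq\{e\}$ containing $e$ and $\supp f$.
Choose $z$ by Lemma~\ref{lem:conjugates} for $F=KKK\setminus\{e\}$.
Then $z\neq e$ because $F$ is nonempty, and $z\notin F$ because $z$ commutes with itself.
So $z\notin KKK$, that is, $KzK\cap K=\emptyset$.
If $uzv=u'zv'$ with $u,v,u',v'\in K$, then $z(vv'^{-1})z^{-1}=u^{-1}u'$, and the choice of $z$ forces $v=v'$ and $u=u'$.
Thus all point masses on the right of
\[
f+tf\delta_zf=\sum_{u\in K}f(u)\delta_u+t\sum_{u,v\in K}f(u)f(v)\delta_{uzv}
\]
are distinct, and the formula follows.
\end{proof}

\section{The recursion and the proof}\label{sec:proof}

By the geometric series, every element at distance less than $1/\norm{f}$ from $f^{-1}$ is invertible.
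For ICC groups this radius cannot be enlarged.

\begin{lemma}\label{lem:recursion}
Let $G$ be a nontrivial ICC group, let $f\in\ell^1(G)$ be invertible with finite support, and let $\rho>1/\norm{f}$.
Then there is a noninvertible $y\in\ell^1(G)$ with $\norm{y-f^{-1}}<\rho$.
\end{lemma}

\begin{proof}
Fix $0<s<1$.
Define finitely supported functions by $f_0=f$ and
\[
f_{n+1}=f_n(1+t_n\delta_{z_n}f_n),\qquad t_n=s/\norm{f_n},
\]
where $z_n$ is given by Lemma~\ref{lem:separation} for $f_n$.
That lemma gives $\norm{f_n}=(1+s)^n\norm{f}$.
Since $\norm{t_n\delta_{z_n}f_n}=s<1$, every $f_n$ is invertible, and
\[
f_n^{-1}-f_{n+1}^{-1}=f_{n+1}^{-1}(f_{n+1}-f_n)f_n^{-1}=t_n(1+t_n\delta_{z_n}f_n)^{-1}\delta_{z_n}
\]
has norm at most $t_n/(1-s)$.
Hence $f_n^{-1}$ converges to an element $y$ with
\[
\norm{y-f^{-1}}\le\sum_{n\ge0}\frac{t_n}{1-s}=\frac{1+s}{1-s}\cdot\frac1{\norm{f}},
\]
which is less than $\rho$ for small $s$.
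If $y$ were invertible, the unbounded sequence $f_n$ would converge to $y^{-1}$, by continuity of inversion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pick $g\neq e$ and put $h=\frac i6(\delta_g+\delta_{g^{-1}})$ and $f=1-h$.
Then $h^*=-h$, $\norm{h}=\frac13$ and $\norm{f}=\frac43$.
So $f$ is invertible, and
\[
\norm{f^{-1}-1-h}\le\sum_{k\ge2}3^{-k}=\tfrac16.
\]
Since $\frac56>\frac34$, Lemma~\ref{lem:recursion} gives a noninvertible $y$ with $\norm{y-f^{-1}}<\frac56$.
Thus $\norm{y-1-h}<1$.

Write $y=p+iq$ with $p$ and $q$ selfadjoint.
The selfadjoint part of $y-1-h$ is $p-1$, so $\norm{p-1}<1$.
The binomial series $c=\sum_{k\ge0}\binom{-1/2}{k}(p-1)^k$ therefore defines an invertible selfadjoint element with $cpc=1$.
Now $a=cqc$ is selfadjoint, and $i(a-i)=1+ia=cyc$ is not invertible.
So $i\in\spec(a)$ and $-1\in\spec(a^*a)$.
\end{proof}

\begin{remark}
The square root in the last paragraph is a standard device in the theory of hermitian algebras, see \cite{Ptak}.
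Lemma~\ref{lem:recursion} also has a consequence of its own.
For a nontrivial ICC group, the distance from \emph{any} invertible $x\in\ell^1(G)$ to the noninvertible elements equals $1/\norm{x^{-1}}$.
Indeed, both quantities are continuous in $x$, and they agree on the dense set of invertible elements with finitely supported inverse.
\end{remark}

\section{FC-hypercentral groups}\label{sec:fch}

A group is \emph{FC-hypercentral} if none of its nontrivial quotients is ICC.
This agrees with the definition by the transfinite upper FC-central series, since the quotient by the last term of that series is ICC, and each term lies in the kernel of every ICC quotient.

The converse to Omland's theorem is sketched in \cite[Theorem~5.1]{Omland} with reference to \cite{Ludwig}.
We write out a full argument for completeness.
The method of invariant positive forms is Ludwig's, and the compact set $S$ below is taken from Omland's sketch.

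\begin{theorem}\label{thm:fch}
If $G$ is FC-hypercentral, then $\ell^1(G)$ is hermitian and symmetric.
\end{theorem}

\begin{proof}
Let $a$ be selfadjoint and $\lambda\in\spec(a)$.
After replacing $\lambda$ by $\bar\lambda$ if necessary, $a-\lambda$ has no left inverse, so the left ideal $I=\ell^1(G)(a-\lambda)$ is not dense.
Let $P$ be the cone of bounded positive sesquilinear forms on $\ell^1(G)$ that vanish on $I\times\ell^1(G)$.
It is nonzero, since it contains $(f,h)\mapsto\varphi(f)\overline{\varphi(h)}$ for each bounded functional $\varphi$ annihilating $I$.

The group $G$ acts on $P$ from the right by $B^x(f,h)=B(\delta_xf,\delta_xh)$, and $\norm{B}=\sup_xB^x(1,1)$ by the Cauchy--Schwarz inequality.
Hence every nonzero $B\in P$ has a translate with a positive multiple in
\[
S=\{B\in P:\norm{B}\le1,\ B(1,1)\ge\tfrac12\}.
\]
This set is compact for pointwise convergence.
By compactness and Zorn's lemma, there is a maximal normal subgroup $N$ among those that fix some point of $S$.
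Let $B\in S$ be fixed by $N$.

Suppose that $N\neq G$.
Then $G/N$, which acts on the $N$-fixed forms, contains a nonempty finite set $K=K^{-1}=\{k_1,\dots,k_d\}$ of nonidentity elements that is invariant under conjugation.
Let $M$ be the normal subgroup of $G/N$ generated by $K$, with word length $|\cdot|$.
Since $k_jk_l=k_l(k_l^{-1}k_jk_l)$, the lexicographically first among the shortest words for an element of $M$ has nondecreasing indices.
So at most $(n+1)^d$ elements have length $n$.
For $0<r<1$ the series
\[
B_r=\sum_{m\in M}r^{|m|}B^m
\]
therefore converges to a nonzero $N$-fixed form in $P$.
Multiplication by $k\in K$ changes lengths by at most $1$, so $D=B_r$ satisfies
\begin{equation}\label{eq:almost}
rD\le D^k\le r^{-1}D\qquad(k\in K).
\end{equation}
As $(D^x)^k=(D^{xkx^{-1}})^x$, condition \eqref{eq:almost} passes to translates.
Hence for each $r$ it holds for some $N$-fixed $D_r\in S$.
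A cluster point of $D_r$ as $r\to1$ lies in $S$ and is fixed by the preimage of $M$ in $G$.
This contradicts the maximality of $N$.

Thus $B$ is $G$-invariant, so $B(bf,h)=B(f,b^*h)$ for all $b,f,h\in\ell^1(G)$.
Consequently $\lambda B(1,1)=B(a,1)=B(1,a)$ is real.
If $a=b^*b$, this number equals $B(b,b)\ge0$.
Since $B(1,1)>0$, both claims follow.
\end{proof}

\begin{corollary}[Omland]
For a discrete group, being hermitian, being symmetric and being FC-hypercentral are equivalent.
\end{corollary}

\begin{proof}
In view of Theorem~\ref{thm:fch}, it remains to treat a group $G$ with a nontrivial ICC quotient $Q$.
The proof of Theorem~\ref{thm:main} gives a selfadjoint element of $\ell^1(Q)$ with $i$ in its spectrum.
Lift it along the surjective unital $*$-homomorphism $\ell^1(G)\to\ell^1(Q)$, and let $a$ be the selfadjoint part of the lift.
Then $i\in\spec(a)$, so $G$ is neither hermitian nor symmetric.
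\end{proof}

\section*{AI disclosure and scope}
This note was written by an AI model.
Theorem~\ref{thm:main} and the characterization are due to Omland.
What is offered as new is the recursion of Lemma~\ref{lem:recursion} and the proof of Theorem~\ref{thm:main} built on it.

\end{document}
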